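\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,thmtools,thm-restate}
\usepackage[margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{\textbf{Short Proofs for Colouring Strong Products}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Esperet and Wood proved that strong products of $d$ graphs of bounded treewidth and bounded degree are $(d+1)$-colourable with bounded clustering. They also proved that strong products of $d$ closures of trees of depth $k$ need $k^d$ colours, even for fractional colourings with bounded defect. This paper gives short self-contained proofs of both theorems, with better quantitative bounds. The lower bound comes from one expectation over a random clique. The upper bound comes from laying bricks along a layering.
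\end{abstract}

\section{Introduction}

A strong product of $d$ graphs, each $k$-colourable, can be coloured with $k^d$ colours. Esperet and Wood~\cite{EW} studied how many colours can be saved by allowing small monochromatic components. Their two principal theorems show that the answer depends on the degrees of the factors. For factors of bounded treewidth and bounded degree, $d+1$ colours suffice (Theorem~\ref{Upper}). Without the degree bound, there may be no saving at all (Theorem~\ref{Lower}).

We reprove both theorems from the definitions, along with the results in \cite{EW} on multiplying an arbitrary graph by a path or a tree. After fixing terminology, we state the two theorems and recall their earlier proofs. Section~\ref{sec:results} explains what is different here.

\subsection{Definitions}

Graphs are finite, and $\NN=\{1,2,\dots\}$. A \emph{neighbour} of a subgraph $C$ is a vertex outside $C$ that is adjacent to a vertex of $C$. The \emph{strong product} $G_1\boxtimes\dots\boxtimes G_d$ has vertex set $V(G_1)\times\dots\times V(G_d)$, and two distinct tuples are adjacent if they are equal or adjacent in each coordinate.

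A \emph{$(p\!:\!q)$-colouring} gives each vertex $q$ out of $p$ available colours; it is a \emph{$p$-colouring} when $q=1$. The vertices that receive a given colour form a \emph{colour class}. The colouring has \emph{defect} $c$ if each class induces a subgraph of maximum degree at most $c$. It has \emph{clustering} $c$ if the components of these subgraphs, called \emph{monochromatic components}, have at most $c$ vertices. It is \emph{proper} if it has defect $0$.

For a graph class $\GG$, let $\chi^f_\Delta(\GG)$ be the infimum of the numbers $t$ with the following property: there is a constant $c$ such that each graph in $\GG$ has a $(p\!:\!q)$-colouring with $p/q\le t$ and defect $c$. Asking instead for clustering $c$, or for a proper colouring, defines $\chi^f_\star(\GG)$ and $\chi^f(\GG)$. Requiring $q=1$ in these three definitions gives $\chi_\Delta(\GG)$, $\chi_\star(\GG)$ and $\chi(\GG)$. Of these six parameters, $\chi^f_\Delta(\GG)$ is the smallest and $\chi(\GG)$ is the largest.

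A \emph{tree-decomposition} of a graph $H$ assigns a \emph{bag} $B_t\subseteq V(H)$ to each node $t$ of a tree, so that each edge of $H$ lies in a bag, and the nodes whose bags contain a given vertex form a non-empty subtree. The \emph{treewidth} of $H$ is less than $w$ if $H$ has a tree-decomposition whose bags have size at most $w$.

\subsection{Factors of Bounded Degree}

The first theorem extends a result of Alon, Ding, Oporowski and Vertigan~\cite{ADOV}, who proved the case $d=1$. By the Hex Lemma~\cite{Gale}, the number of colours cannot be reduced, even for products of paths.

\begin{restatable}[{\cite[Theorem~4]{EW}}]{thm}{UpperTheorem}
\label{Upper}
For all $d,k,\Delta\in\NN$ there exists $c\in\NN$ such that every strong product of $d$ graphs, each of treewidth at most $k$ and maximum degree at most $\Delta$, has a $(d+1)$-colouring with clustering $c$.
\end{restatable}

Esperet and Wood give two proofs. One combines the product theorem for asymptotic dimension~\cite{BD,BDLM} with the theorem that graphs of bounded treewidth have asymptotic dimension at most $1$~\cite{BBEGLPS}. The other quotes the tree-partition theorem~\cite{DO,Wood,DW}, which embeds each factor in the product of a bounded-degree tree and a small clique. The trees are then coloured fractionally, and these colourings are combined, either through a notion of `consistency' or by the pigeonhole principle. Much of the work is in the tree-partition theorem. The most recent proof of it that we know, by Distel, Kaul, Kaul and Wood~\cite{DKKW}, rests in turn on two quoted separator lemmas.

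\subsection{Factors of Unbounded Degree}

Let $T_{k,n}$ be the complete $n$-ary rooted tree whose root has depth $1$ and whose leaves have depth $k$. Its \emph{closure} $C_{k,n}$ is formed by joining each vertex to all its proper ancestors. This graph has treewidth $k-1$.

\begin{restatable}[{\cite[Theorem~16]{EW}}]{thm}{LowerTheorem}
\label{Lower}
Let $k,d\in\NN$, and let $\GG$ consist of the strong products of $d$ graphs from $\{C_{k,n}:n\in\NN\}$. Then
\[\chi^f_\Delta(\GG)=\chi^f_\star(\GG)=\chi^f(\GG)=\chi_\Delta(\GG)=\chi_\star(\GG)=\chi(\GG)=k^d.\]
\end{restatable}

Norin, Scott and Wood~\cite{NSW} proved the case $d=1$ by induction on $k$. For general $d$, Esperet and Wood use a charging argument. In each product of root-to-leaf paths they find two vertices sharing many colours. They then sort the vertices into types according to the depths of their coordinates, and bound the total charge received by each type.

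\subsection{Our results}\label{sec:results}

In Section~\ref{sec:closures} we prove Theorem~\ref{Lower}. We use the same cliques as \cite{EW}, but choose one at random and examine one colour at a time. This removes the search for two vertices sharing many colours, the types and the charging. It also sharpens the estimate: a $(p\!:\!q)$-colouring of the product of $d$ copies of $C_{k,n}$ with $p/q\le k^d-\epsilon$ has defect at least $\epsilon n/k^d$, where the original proof gives $\epsilon n/(k^{2d}(d+1)^k2^{dk})$.

In Section~\ref{sec:bricks} we prove Theorem~\ref{Upper}. One explicit colouring (Lemma~\ref{Bricks}) handles paths, trees and graphs of bounded treewidth alike, with no consistent colourings and no clique factors. Its pattern is Lebesgue's classical brick wall, and cutting along layers is familiar from asymptotic dimension~\cite{BD,BDLM,BBEGLPS}. For trees it is a closed form of the colouring built in \cite{EW}.

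To apply it we need a suitable layering, which we obtain by peeling off separators as in \cite{DKKW}. The two separator lemmas used there are replaced by one short induction (Lemma~\ref{Separator}). Statements similar to that lemma appear in work on domino treewidth~\cite{Bodlaender} and protrusion decompositions~\cite{KLPRRSS}. Our proof combines the choice of a lowest heavy bag, as in \cite{KLPRRSS}, with the idea from \cite{DO} of adding the separator to the set being separated.

\section{Products of Tree-Closures}\label{sec:closures}

The next lemma shows that a colour class of small degree meets a random clique in little more than one vertex on average, and so nearly $k^d$ colours are needed.

\begin{lem}\label{RandomClique}
If the strong product of $d$ copies of $C_{k,n}$ has a $(p\!:\!q)$-colouring with defect $c$, then $p/q\ge(1-c/n)\,k^d$.
\end{lem}

\begin{proof}
Choose root-to-leaf paths $P_1,\dots,P_d$ in $T_{k,n}$ independently and uniformly at random. Then $Q:=V(P_1)\times\dots\times V(P_d)$ is a clique of size $k^d$. Say that $u=(u_1,\dots,u_d)$ \emph{undercuts} $v=(v_1,\dots,v_d)$ if $u_i$ has greater depth than $v_i$ for at least one $i$. In that case
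\[\PP(u\in Q\mid v\in Q)\le 1/n,\]
since $P_i$ continues from $v_i$ to a uniformly random one of its $n$ children.

Fix a colour class $S$. Call a vertex of $S\cap Q$ \emph{bad} if another vertex of $S\cap Q$ undercuts it. Since $Q$ is a clique and each $v\in S$ has at most $c$ neighbours in $S$,
\[\PP(v\text{ is bad})\le\tfrac cn\,\PP(v\in Q).\]
Of any two vertices of $Q$, one undercuts the other, because each $P_i$ has only one vertex of each depth. So all but at most one of the vertices of $S\cap Q$ are bad, and
\[\EE|S\cap Q|\le 1+\tfrac cn\,\EE|S\cap Q|.\]
Summing over the $p$ colour classes gives $qk^d\le p+\frac cn\,qk^d$.
\end{proof}

\LowerTheorem*

\begin{proof}
Colouring each vertex by the tuple of depths of its coordinates is proper, so $\chi(\GG)\le k^d$. Letting $n\to\infty$ in Lemma~\ref{RandomClique}, with $c$ fixed, gives $\chi^f_\Delta(\GG)\ge k^d$. The other four parameters lie between these two.
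\end{proof}

\section{Brick Colourings}\label{sec:bricks}

A \emph{layering} of a graph $H$ is a partition $(L_i:i\in\ZZ)$ of $V(H)$ into possibly empty \emph{layers}, such that the ends of each edge lie in equal or consecutive layers. It has \emph{growth} $s$ if, for each $r\in\NN$, every connected subgraph contained in $r$ consecutive layers has at most $s(r)$ vertices.

Multiplying by such a graph costs one extra colour. We only need the case $q=1$ of the following lemma, but the proof is the same in general.

\begin{lem}\label{Bricks}
If $G$ has a $(p\!:\!q)$-colouring with clustering $c$, and $H$ has a layering with growth $s$, then $G\boxtimes H$ has a $(p+1\!:\!q)$-colouring with clustering $c\,s(p)$.
\end{lem}

\begin{proof}
Let $A_0,\dots,A_{p-1}$ be the colour classes of $G$, and let $(L_i)$ be the layering. For each $j\in\ZZ$, give the colour $j\bmod(p+1)$ to all vertices of the \emph{brick}
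\[R_j:=A_{j\bmod p}\times(L_j\cup\dots\cup L_{j+p-1}).\]
If $R_j$ and $R_{j'}$ have the same colour and $j<j'$, then $L_{j+p}$ lies strictly between the layers they use. So these bricks are disjoint, and no edge joins them.

Each layer is used by $p$ consecutive values of $j$, one in each residue class modulo $p$. Hence every vertex of $G\boxtimes H$ lies in exactly $q$ bricks, and so receives $q$ distinct colours. A monochromatic component lies in a single brick. Its projections to $G$ and $H$ are connected, so they have at most $c$ and $s(p)$ vertices respectively.
\end{proof}

\subsection{Paths and Trees}

Root a tree at a leaf and layer it by depth. For a path this layering has growth $s(r)=r$. For a tree of maximum degree at most $\Delta$, where $\Delta\ge3$, it has growth $s(r)=\sum_{j=0}^{r-1}(\Delta-1)^j<2(\Delta-1)^{r-1}$. Thus Lemma~\ref{Bricks} gives the following.

\begin{thm}[{\cite[Theorem~24 and Lemma~32]{EW}}]\label{Multiply}
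Let $G$ have a $k$-colouring with clustering $c$, and let $T$ be a tree of maximum degree at most $\Delta$, where $\Delta\ge3$. Then $G\boxtimes T$ has a $(k+1)$-colouring with clustering less than $2c(\Delta-1)^{k-1}$, and with clustering $ck$ if $T$ is a path.
\end{thm}

Apply this for $k=1,\dots,d$ starting from $K_1$, or for $k=2,\dots,d$ starting from a properly $2$-coloured tree.

\begin{cor}[{\cite[Corollary~25 and Theorem~33]{EW}}]
A strong product of $d$ paths has a $(d+1)$-colouring with clustering $d!$. For $\Delta\ge3$, a strong product of $d$ trees, at least $d-1$ of which have maximum degree at most $\Delta$, has a $(d+1)$-colouring with clustering less than $2^d(\Delta-1)^{\binom d2}$.
\end{cor}

\subsection{Treewidth}

We layer a graph of bounded treewidth and degree by breadth-first search, enlarging each layer so that the unexplored components keep few neighbours. The next lemma provides the enlargement.

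\begin{lem}\label{Separator}
Let $w\in\NN$, and let $H$ have treewidth less than $w$. Then every $S\subseteq V(H)$ is contained in a set $X\subseteq V(H)$ with $|X|\le2|S|$ such that each component of $H-X$ has at most $3w$ neighbours.
\end{lem}

\begin{proof}
We use induction on $|S|$. If $|S|<2w$, take $X:=S$. Otherwise, root a tree-decomposition of $H$ with bags $B_t$ of size at most $w$, and let $V_t$ be the union of the bags at $t$ and its descendants. Choose a deepest node $t$ with $a:=|S\cap V_t|\ge2w$, and put
\[H':=H-(V_t\setminus B_t),\qquad S':=(S\setminus V_t)\cup B_t.\]
Since $|S'|\le|S|-a+w<|S|$, induction gives a set $X'$ for $H'$ and $S'$. Let $X:=X'\cup(S\cap V_t)$. Then $S\cup B_t\subseteq X$ and $X\cap V(H')=X'$, and
\[|X|\le2(|S|-a+w)+a\le2|S|.\]

Let $C$ be a component of $H-X$. Since $C$ is connected and avoids $B_t$, the nodes whose bags meet $C$ form a subtree avoiding $t$. If this subtree lies below $t$, then $C$ and its neighbours lie in $V_u$ for some child $u$ of $t$. The neighbours then belong to $X\cap V_u\subseteq B_t\cup(S\cap V_u)$, which has size at most $3w$ by the choice of $t$. Otherwise $C$ and its neighbours lie in $H'$. Then $C$ is a component of $H'-X'$, and has at most $3w$ neighbours by the choice of $X'$.
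\end{proof}

\begin{lem}\label{Layering}
Let $w,\Delta\in\NN$ and $m:=6w\Delta$. Every graph $H$ of treewidth less than $w$ and maximum degree at most $\Delta$ has a layering with growth $s(r)=2m(\Delta m)^{r-1}$.
\end{lem}

\begin{proof}
We choose $L_0,L_1,\dots$ in turn, writing $H_i:=H-(L_0\cup\dots\cup L_{i-1})$; layers of negative index are empty. We maintain that each component of $H_i$ has at most $3w$ neighbours in $H$, which holds for $H_0=H$.

For each component $C$ of $H_i$, let $S_C$ consist of the vertices of $C$ adjacent to a vertex outside $C$, or of any one vertex of $C$ if there are none. Then $1\le|S_C|\le3w\Delta$. Lemma~\ref{Separator}, applied to $C$ and $S_C$, gives a set $X_C\supseteq S_C$ of size at most $m$. Let $L_i:=\bigcup_C X_C$. Since $S_C\subseteq X_C$, each component of $C-X_C$ has all its neighbours in $X_C$, and thus has at most $3w$ of them, as required. This also shows that no edge joins $H_{i+1}$ to a layer before $L_i$. The sets $X_C$ are non-empty, so the process exhausts $V(H)$ and yields a layering.

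A component $C$ of $H_i$ has at most $m$ vertices in $L_i$. Being connected, it therefore contains at most $\Delta m$ components of $H_{i+1}$. By induction on $j$, it has at most $m(\Delta m)^j$ vertices in $L_{i+j}$. For $i\ge0$, a connected subgraph contained in $L_i\cup\dots\cup L_{i+r-1}$ lies in one such $C$, so it has at most $\sum_{j=0}^{r-1}m(\Delta m)^j\le 2m(\Delta m)^{r-1}$ vertices.
\end{proof}

\UpperTheorem*

\begin{proof}
Layer each factor by Lemma~\ref{Layering} with $w:=k+1$. Start from the $1$-colouring of $K_1$, and multiply by the factors one at a time, using Lemma~\ref{Bricks} with $q=1$ and $p=1,\dots,d$. The result is a $(d+1)$-colouring with clustering
\[c:=s(1)\cdots s(d)=\big(12(k+1)\Delta\big)^d\,\big(6(k+1)\Delta^2\big)^{\binom d2}.\qedhere\]
\end{proof}

For comparison, tracking the constants in \cite{EW} gives $c=(40k\Delta)^d(20k\Delta^2-1)^{\binom d2}$.

\end{document}
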